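\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title[Optimal bounds for Riesz transforms]{Optimal bounds for the Riesz transforms of some subelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a symmetric, locally subelliptic diffusion operator satisfying the generalized curvature-dimension inequality CD$(\rho_1,\rho_2,\kappa,\infty)$ of Baudoin and Garofalo, and let $K=1+2\kappa/\rho_2$. We show that, up to absolute constants, the best possible bound for the $L^p$ norm of its Riesz transform is
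\[
p\,K^{\frac12-\frac1p},\qquad 2\le p<\infty .
\]
We also prove that the vertical Riesz transform is bounded on $L^p$ for $1<p<\infty$, with a bound $\max(p,p')\sqrt K$ which is optimal for $\kappa\ge\rho_2$. Volume doubling and the commutation hypothesis are not used, and $\rho_1$ may be negative if the operator is shifted. In particular, on complete Sasakian manifolds with nonnegative horizontal Ricci curvature both transforms have norm at most $C\max(p,p')$, with $C$ absolute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $L^p$ norm of the Riesz transform $\nabla(-\Delta)^{-1/2}$ of $\R^n$ is comparable, uniformly in $n$, to
\[
p^*=\max(p,p'),\qquad \tfrac1p+\tfrac1{p'}=1 .
\]
Strichartz \cite{Str} asked on which complete manifolds this operator remains bounded. Bakry \cite{B} showed that nonnegative Ricci curvature is enough, and the bound $Cp^*$ also survives under this assumption, see \cite{CDr}. The purpose of this paper is to find the bound that replaces $Cp^*$ in the sub-Riemannian framework of Baudoin and Garofalo \cite{BG1}.

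In that framework a connected manifold $\M$ carries a smooth measure $\mu$, a symmetric locally subelliptic diffusion operator $L$ with \emph{carr\'e du champ} $\Gamma$, and a second form $\Gamma^Z$ which measures vertical derivatives. The inequality CD$(\rho_1,\rho_2,\kappa,d)$, where $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $d\le\infty$, requires that
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f)
\end{equation}
for all $f\in C^\infty(\M)$ and $\nu>0$. The main theorem of \cite{BG} states that
\[
\big\|\sqrt{\Gamma((-L)^{-1/2}f)}\big\|_p\le C_p\|f\|_p,\qquad 1<p<\infty,
\]
under the completeness hypothesis (H.1) and the commutation hypothesis (H.2) of Section \ref{S:back}, provided that \eqref{CD} holds with $\rho_1\ge0$ and $d<\infty$. The proof combines the doubling and Poincar\'e inequalities of \cite{BBG} with the real variable methods of \cite{CD,ACDH}. It gives a constant that depends in an unspecified way on $p,d,\kappa,\rho_2$, and it says nothing about $\Gamma^Z$.

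The range $p\le2$ has since been understood. Ouyang, Spector and Stockdale \cite{OSS} obtained a dimension-free weak type $(1,1)$ bound in $\R^n$ from an obstacle problem. Chen, Jiang, Li and Li \cite{CJLL} extended it to all complete manifolds and to local Dirichlet spaces; see also \cite{O}. No universal bound exists for $p>2$, even on stratified groups \cite{MWZ}. In this range Chen, Duong, Li and Yan \cite{CDLY} proved that, on a complete Riemannian manifold, the estimate $|\nabla P_tf|^2\le C_0P_t|\nabla f|^2$ implies boundedness with a constant depending only on $p$ and $C_0$. They do not determine this dependence.

To state our results we fix $a\ge\max(0,-\rho_1)$, so that $a=0$ is allowed when $\rho_1\ge0$. We consider the horizontal and vertical Riesz transforms $\cR$ and $\cR^Z$, whose lengths are
\[
|\cR f|=\sqrt{\Gamma((a-L)^{-1/2}f)},\qquad |\cR^Zf|=\sqrt{\rho_2\,\Gamma^Z((a-L)^{-1}f)} .
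\]
We set
\[
K=1+\frac{2\kappa}{\rho_2},\qquad
M_p=\begin{cases}p',&1<p\le2,\\ p\,K^{\frac12-\frac1p},&2\le p<\infty.\end{cases}
\]

\begin{theorem}\label{T:main}
Assume \emph{(H.1)} and \emph{CD}$(\rho_1,\rho_2,\kappa,\infty)$. There is an absolute constant $C$ such that for every $1<p<\infty$ and $f\in L^2\cap L^p$,
\[
\|\cR f\|_p\le C\,M_p\,\|f\|_p,\qquad \|\cR^Zf\|_p\le C\,p^*\sqrt K\,\|f\|_p .
\]
\end{theorem}

The bound for $\cR$ when $p\le2$ is due to \cite{CJLL} and is included for completeness. Both bounds are optimal in $p$ and $K$ simultaneously, already in the smaller class of operators considered in \cite{BG}.

\begin{theorem}\label{T:sharp}
There is an absolute constant $c>0$ with the following property. Let $1<p<\infty$, $\rho_2>0$, $\kappa\ge0$ and $a=0$. Among the operators on non-compact manifolds that satisfy \emph{(H.1)}, \emph{(H.2)} and \emph{CD}$(0,\rho_2,\kappa,d)$ for some $d<\infty$,
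\begin{itemize}
\item[(i)] there is one with $\|\cR\|_{p\to p}\ge c\,M_p$;
\item[(ii)] if $\kappa\ge\rho_2$, there is one with $\|\cR^Z\|_{p\to p}\ge c\,p^*\sqrt K$.
\end{itemize}
\end{theorem}

Thus the dimension plays no role in the upper bound, whereas the ratio $\kappa/\rho_2$ is needed for every $p>2$. The growth $K^{1/2-1/p}$ already occurs with $d=5$. We deduce Theorem \ref{T:main} from the following endpoint estimates.

\begin{theorem}\label{T:end}
Under the assumptions of Theorem \ref{T:main} there are absolute constants $C,c>0$ such that, for $f\in L^2$ with $|f|\le1$ and for $s\ge1$,
\begin{equation}\label{tails}
\mu\{|\cR f|>s\sqrt K\}\le\frac CK\,e^{-cs}\|f\|_2^2,\qquad
\mu\{|\cR^Zf|>s\sqrt K\}\le C\,e^{-cs}\|f\|_2^2 .
\end{equation}
Moreover, $\cR^Z$ is of weak type $(1,1)$ with constant at most $C\sqrt K$.
\end{theorem}

The factor $1/K$ in \eqref{tails} produces the exponent $\frac12-\frac1p$. It rests on the following consequence of \eqref{CD}. The part of $\cR f$ that comes from times larger than $t$ is dominated by its own heat average at the much shorter time $t/K$, with multiplicative constant one and an additive error $C\sqrt K$. An obstacle problem selects the time $t$ at each point. The times between $t/K$ and $t$ are handled by Caccioppoli's inequality, at a total cost of $C\sqrt K$. The outcome is an additive good-$\lambda$ inequality.

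Duality gives a quantitative equivalence of Sobolev norms.

\begin{corollary}\label{C:equiv}
Under the assumptions of Theorem \ref{T:main}, for $1<p<\infty$ and $u\in C_0^\infty(\M)$,
\[
\frac1{CM_{p'}}\|(a-L)^{1/2}u\|_p\le\|\sqrt{\Gamma(u)}\|_p+\sqrt a\,\|u\|_p\le CM_p\|(a-L)^{1/2}u\|_p .
\]
\end{corollary}

A complete Sasakian manifold of dimension $2n+1$ whose horizontal Tanaka--Webster Ricci curvature is at least $\rho_1$ satisfies (H.1) and CD$(\rho_1,\frac n2,1,2n)$, with $\Gamma^Z(f)=(\xi f)^2$ and $\xi$ the Reeb field \cite{BG1}. Here $K\le5$, so we obtain the following result.

\begin{corollary}
On every such manifold, for $1<p<\infty$ and $u\in C_0^\infty(\M)$,
\[
\|\sqrt{\Gamma(u)}\|_p\le Cp^*\|(a-L)^{1/2}u\|_p,\qquad
\|\xi u\|_p\le\frac{Cp^*}{\sqrt n}\|(a-L)u\|_p,
\]
where $C$ is absolute.
\end{corollary}

We recall that dimension-free bounds on the Heisenberg groups go back to \cite{CMZ,LP}. The operators constructed for Theorem \ref{T:sharp} are elliptic, and optimality refers to the whole class defined by the hypotheses. We do not claim it for subclasses such as Carnot groups, nor for the left-hand inequality of Corollary \ref{C:equiv}.

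\section{Background}\label{S:back}

\subsection{Assumptions}

Functions are real valued, and integrals are taken with respect to $\mu$ unless another variable is shown. The letters $C,c$ denote positive absolute constants, and $A\lesssim B$ means $A\le CB$.

As in \cite{BG}, $L$ is a locally subelliptic diffusion operator with smooth coefficients (see \cite{JSC}). It satisfies $L1=0$, and it is symmetric and non-positive on $C_0^\infty(\M)$. We put $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$. The form $\Gamma^Z$ is a smooth, symmetric, nonnegative bilinear form in the differentials of its arguments, and
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]
Besides \eqref{CD}, the hypotheses of \cite{BG} are the following.
\begin{itemize}
\item[(H.1)] There are $h_j\in C_0^\infty(\M)$ with $h_j\nearrow1$ and $\|\Gamma(h_j)\|_\infty+\|\Gamma^Z(h_j)\|_\infty\to0$.
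\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\end{itemize}
Until the end of Section \ref{S:riesz} we assume only (H.1) and CD$(\rho_1,\rho_2,\kappa,\infty)$. After composing with a fixed function, we may suppose that $0\le h_j\le1$ and that $h_j=1$ on any given compact set for large $j$. Replacing $\Gamma^Z$ by $\rho_2\Gamma^Z$, we normalize
\[
\rho_2=1,\qquad K=1+2\kappa .
\]

By (H.1), $L$ is essentially self-adjoint, and $P_t=e^{tL}$ is a sub-Markovian semigroup with a smooth symmetric kernel \cite{BG1}. We write
\[
H=a-L,\qquad S_t=e^{-tH}=e^{-at}P_t .
\]
Taking square roots of the tensors that define $\Gamma$ and $\Gamma^Z$ with respect to an auxiliary Riemannian metric, we obtain vector-valued first-order operators $\nabla$ and $Z$ with $|\nabla f|^2=\Gamma(f)$ and $|Zf|^2=\Gamma^Z(f)$. Their coefficients are locally Lipschitz \cite{PS}. Hence they are closable in $L^2$, and their closures obey the chain rule. In particular $\nabla v=0$, respectively $Zv=0$, a.e.\ on $\{v=0\}$ for $v$ in the domain of the closure. Note that $\|\nabla v\|_2=\|(-L)^{1/2}v\|_2\le\|H^{1/2}v\|_2$.

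\subsection{Some known results}

Let $\cA_l$, $l\in\mathbb Z$, be the average of $P_\tau$ over $\tau\in[4^l/2,4^l]$. The maximal ergodic theorem \cite[Ch.~VIII]{DS} gives
\begin{equation}\label{erg}
\mu\{\sup_l\cA_l|F|>s\}\lesssim\|F\|_1/s,\qquad\|\sup_l\cA_l|F|\|_2\lesssim\|F\|_2 .
\end{equation}
We also use the Littlewood--Paley inequality for symmetric sub-Markovian semigroups \cite{St,Cow}:
\begin{equation}\label{LP}
\Big\|\Big(\int_0^\infty|tHS_tf|^2\frac{dt}t\Big)^{1/2}\Big\|_4\lesssim\|f\|_4 .
\end{equation}

The next lemma is in essence due to Brezis and Strauss \cite{BS}. Decompositions of this type were brought to the theory of Riesz transforms in \cite{OSS,CJLL}.

\begin{lemma}\label{L:obst}
Let $e^{-tB}$ be a symmetric sub-Markovian semigroup, $\ve>0$ and $w\in L^1\cap L^2$. There are $v\in\operatorname{Dom}(B)$ and $\sigma$ such that
\[
(B+\ve)v=w-\sigma,\quad|\sigma|\le1,\quad\|\sigma\|_q\le\|w\|_q\ \ (q=1,2),\quad\mu\{v\ne0\}\le\|w\|_1 .
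\]
If $w\ge0$, then $v\ge0$.
\end{lemma}

\begin{proof}
Let $\beta_n(r)=\max(-1,\min(nr,1))$. The equation $(B+\ve)v_n+\beta_n(v_n)=w$ has a solution in $\operatorname{Dom}(B)$ by monotonicity. Put $\sigma_n=\beta_n(v_n)$. If $\theta$ is Lipschitz and nondecreasing with $\theta(0)=0$, then $\langle Bv_n,\theta(v_n)\rangle\ge0$, and so
\[
\int(\ve v_n+\sigma_n)\theta(v_n)\le\int w\,\theta(v_n).
\]
The choices $\theta=\beta_n$, and $\theta=\beta_m$ with $m\to\infty$, give $\|\sigma_n\|_q\le\|w\|_q$ for $q=2,1$. The choice $\theta(r)=\min(r,0)$ gives $v_n\ge0$ when $w\ge0$.

Along a subsequence, $\sigma_n\to\sigma$ weakly in $L^2$ and $v_n\to v$ weakly in $\operatorname{Dom}(B)$. Since $0\le|v_n|-\sigma_nv_n\le|\sigma_n|/n$, lower semicontinuity yields
\[
\|v\|_1\le\liminf\langle w-(B+\ve)v_n,v_n\rangle\le\langle w-(B+\ve)v,v\rangle=\int\sigma v .
\]
Thus $|\sigma|=1$ on $\{v\ne0\}$, and this set has measure at most $\|\sigma\|_1$.
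\end{proof}

\subsection{Gradient bounds for the heat semigroup}

The conclusions of the next lemma are a standing hypothesis in the published version of \cite{BG1}. We prove them in order not to add an assumption. Let $|df|_*^2=\Gamma(f)+\Gamma^Z(f)$ and $k_0=a+\kappa$.

\begin{lemma}\label{L:apriori}
One has $P_t1=1$, and $\||dP_tf|_*\|_\infty\le e^{k_0t}\||df|_*\|_\infty$ for $f\in C_0^\infty(\M)$.
\end{lemma}

\begin{proof}
Let $\lambda>k_0$. We claim that for smooth bounded $f$,
\begin{equation}\label{res}
\||d(\lambda-L)^{-1}f|_*\|_\infty\le m:=(\lambda-k_0)^{-1}\||df|_*\|_\infty .
\end{equation}
Replacing $f$ by $h_jf$ and passing to the limit, we may assume that $f\in C_0^\infty(\M)$.

Let $\beta$ be the convolution of $r_+$ with a smooth even probability density supported in $[-1,1]$. Put
\[
h=(1+\|f\|_\infty/\lambda)h_j,\qquad F(x,r)=\beta(r-h(x))-\beta(-r-h(x)).
\]
Then $F(x,0)=0$, $0\le\partial_rF\le2$ and $|d_xF|_*\le|dh|_*\,\partial_rF$. Also $F=r$ where $h=0$, and $F=0$ where $|r|\le h-1$. The map $u\mapsto(\lambda+2n-L)^{-1}(f+2nu-nF(\cdot,u))$ is a contraction in $L^2$ and in $L^\infty$. Its fixed point satisfies
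\[
(\lambda-L)u+nF(\cdot,u)=f,\qquad\|u\|_q\le\|f\|_q/\lambda\quad(q=2,\infty).
\]
It is smooth by the subelliptic estimates, since composition with $F$ preserves the bounded elements of each local Sobolev space.

Outside $E=\operatorname{supp}h\cup\operatorname{supp}f$ we have $Lu=(\lambda+n)u$. Hence $(\lambda+n)\int\chi^2u^2\le\int\Gamma(\chi)u^2$ for $\chi\in C_0^\infty(\M\setminus E)$. By iteration, $u$ tends to $0$ in $L^2_{loc}(\M\setminus E)$ faster than any power of $1/n$. The same is then true of each $L^iu$, so $u\to0$ in $C^1_{loc}(\M\setminus E)$ as $n\to\infty$.

Let $U\supset E$ be open and relatively compact. If $|du|_*^2$ attains its maximum over $\overline U$ at a point of $U$, then \eqref{CD} with $\nu=1$ gives at that point
\[
0\ge\langle du,dLu\rangle_*-k_0|du|_*^2\ge(\lambda-k_0+n\partial_rF)|du|_*^2-(n\partial_rF\,|dh|_*+|df|_*)|du|_* .
\]
Thus, for $n$ large, $|du|_*\le\max(m,\||dh|_*\|_\infty,1/j)$ on $U$. Call this solution $u_j$. On any compact set, $(\lambda-L)u_j=f$ for large $j$. By essential self-adjointness, $u_j\to(\lambda-L)^{-1}f$ weakly in $L^2$, and \eqref{res} follows.

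Iterating \eqref{res} in the formula $P_tf=\lim_i(1-tL/i)^{-i}f$ proves the gradient bound. Finally, for $\phi\in C_0^\infty(\M)$,
\[
\int(P_th_j-h_j)\phi=-\int_0^t\!\int\Gamma(P_sh_j,\phi)\,ds\longrightarrow0,
\]
so that $P_t1=1$.
\end{proof}

For $a=0$, part (i) below is contained in \cite[Proposition 3.1]{BG}. Part (ii) follows by the same method with other weights.

\begin{lemma}\label{L:grad}
Let $f\in L^2$ and $t>0$.
\begin{itemize}
\item[(i)] $t|\nabla S_tf|^2+t^2|ZS_tf|^2\le\frac K2P_t(f^2)$.
\item[(ii)] If $v=S_\ve f$ with $\ve>0$, then $\delta_t(v):=P_t|Zv|^2-|ZS_tv|^2\ge0$ and
\[
|\nabla S_tv|\le(P_t|\nabla v|^2)^{1/2}+(Kt\,\delta_t(v))^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $f\in C_0^\infty(\M)$. Let $v=S_\ve f$ with $\ve\ge0$, and put
\[
u=S_{t-s}v,\qquad\Phi=b_1(s)\Gamma(u)+b_2(s)\Gamma^Z(u)+b_3u^2,\qquad0\le s\le t,
\]
where $b_1,b_2>0$ on $[0,t)$ and $b_3\ge0$ is a constant. Using \eqref{CD} with $\nu=b_2/b_1$, and $a+\rho_1\ge0$, we find
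\[
(L+\partial_s)\Phi\ge\big(b_1'-2\kappa b_1^2/b_2+2b_3\big)\Gamma(u)+(b_2'+2b_1)\Gamma^Z(u).
\]
By Lemma \ref{L:apriori}, $\Phi$ is bounded and the diffusion generated by $L$ does not explode. So $\Phi(\cdot,0)\le P_t\Phi(\cdot,t)$ by It\^o's formula whenever the right-hand side above is nonnegative.

The choice $b_1=t-s$, $b_2=(t-s)^2$, $b_3=K/2$, $\ve=0$ gives (i). The choice $b_1=(1+2\kappa(t-s)/\nu)^{-1}$, $b_2=\nu$, $b_3=0$ gives
\[
\Gamma(S_tv)\le(1+2\kappa t/\nu)\big(P_t\Gamma(v)+\nu\delta_t(v)\big),\qquad\nu>0.
\]
Letting $\nu\to\infty$ shows that $\delta_t(v)\ge0$, and minimizing in $\nu$ gives (ii). Now (i) extends to $f\in L^2$ by density, and then so does (ii).
\end{proof}

\section{Riesz transforms}\label{S:riesz}

\subsection{The case $p=2$}

We do not assume that $Z$ commutes with $L$, so the vertical estimate needs a proof even in $L^2$.

\begin{proposition}\label{P:L2}
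For $u\in\operatorname{Dom}(H)$ one has $\|Zu\|_2\lesssim\sqrt K\|Hu\|_2$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ consist of the functions whose spectral support for $H$ is a compact subset of $(0,\infty)$. If this support lies in $(0,b]$, then Lemma \ref{L:grad}(i) with $t=1/b$ gives $\|Zu\|_2\lesssim\sqrt Kb\|u\|_2$. On $\mathcal D$ consider the symmetric forms
\[
q(u,v)=\langle Zu,Zv\rangle,\qquad\dot q(u,v)=q(Hu,v)+q(u,Hv).
\]
By Lemma \ref{L:grad}(ii), $\|ZS_tu\|_2$ is nonincreasing in $t$, so $\dot q$ is nonnegative.

Write $u=\sum u_i$, where $u_i$ has spectral support in $[2^i,2^{i+1})$. Then $\dot q(S_tu_i,S_tu_i)\lesssim K8^ie^{-2^{i+1}t}\|u_i\|_2^2$. The Cauchy--Schwarz inequality for $\dot q$ gives
\begin{align*}
|q(u_i,u_j)|=\Big|\int_0^\infty\dot q(S_tu_i,S_tu_j)\,dt\Big|
&\lesssim K\frac{2^{3(i+j)/2}}{2^i+2^j}\|u_i\|_2\|u_j\|_2\\
&\le K2^{-|i-j|/2}\|Hu_i\|_2\|Hu_j\|_2 .
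\end{align*}
Summing over $i,j$ proves the estimate on $\mathcal D$. If $Hu=0$, then $Zu=ZS_tu=0$, by Lemma \ref{L:grad}(i) with $t\to\infty$. Since $\mathcal D+\ker H$ is a core for $H$, the proof is complete.
\end{proof}

We can now define $\cR$ and $\cR^Z$ precisely. They are the bounded operators on $L^2$ that vanish on $\ker H$ and satisfy $\cR H^{1/2}u=\nabla u$ and $\cR^ZHu=Zu$. We treat them together, with the notation
\[
(T,D,\alpha)=(\cR,\nabla,\tfrac12)\qquad\text{or}\qquad(T,D,\alpha)=(\cR^Z,Z,1).
\]
Thus $\|T\|_{2\to2}\le A$, where $A=1$ in the horizontal case and $A=C\sqrt K$ in the vertical case.

\subsection{The case $1<p<2$}\label{SS:small}

Given Proposition \ref{P:L2}, the argument of \cite{OSS,CJLL} applies to both operators. Let $f\in L^1\cap L^2$, $\lambda>0$ and $s=\lambda/A$. Put $B=H^\alpha$ and
\[
T_\ve=D(B+\ve)^{-1}=TB(B+\ve)^{-1}.
\]
Lemma \ref{L:obst} with $w=f/s$ gives $T_\ve f=sT_\ve\sigma+sDv$. Since $C_0^\infty(\M)$ is a core for $B$, the function $v$ lies in the domain of the closure of $D$, and so $Dv=0$ a.e.\ on $\{v=0\}$. Also $\|\sigma\|_2^2\le\|f\|_1/s$. Hence
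\[
\mu\{|T_\ve f|>\lambda\}\le\frac{\|f\|_1}s+\frac{A^2s\|f\|_1}{\lambda^2}=\frac{2A}\lambda\|f\|_1 .
\]
Letting $\ve\to0$ proves the weak type $(1,1)$ bound. Interpolation gives $\|T\|_{p\to p}\lesssim Ap'$ for $1<p\le2$.

\subsection{The case $p>2$}

\subsubsection{A dyadic decomposition}

Fix $\zeta_0\in C_0^\infty((1,2))$ with $\int\zeta_0\,ds=0$, normalized so that its Laplace transform $\psi$ satisfies $\int_0^\infty t^{\alpha-1}\psi(t)\,dt=1$. Put $\varphi(z)=\int_1^4t^{\alpha-1}\psi(tz)\,dt$. Then
\[
\sum_{i\in\mathbb Z}4^{i\alpha}\varphi(4^iz)=z^{-\alpha},\qquad\varphi(z)=\int\zeta(s)e^{-sz}ds,\qquad z\varphi(z)=\int\zeta'(s)e^{-sz}ds,
\]
where $\zeta\in C_0^\infty((1,8))$ has integral zero. In particular $|\varphi(z)|\lesssim\min(z,1)e^{-z}$ for $z\ge0$.

We fix an integer $n\ge1$, on which no implicit constant will depend. For $f\in L^2$ let $g_i=g_i[f]=4^{i\alpha}\varphi(4^iH)f$ if $|i|\le n$, and $g_i=0$ otherwise. Set
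\[
u_j=\sum_{i\ge j}g_i,\qquad u=\sum_ig_i,\qquad G=G[f]=\max_j|Du_j| .
\]
By the spectral theorem, $\|Du\|_2\lesssim A\|f\|_2$, and $Du\to Tf$ in $L^2$ as $n\to\infty$.

Let $\cB=\{f\in L^2:|f|\le1\}$. For $f\in\cB$ and $m=0,1$, the formulas for $\varphi$ and Lemma \ref{L:grad}(i) give
\begin{equation}\label{pieces}
|H^mg_i|\lesssim4^{i(\alpha-m)},\qquad|DH^mg_i|\lesssim\sqrt K\,4^{-im}\Big(\int_1^8P_{4^is}(f^2)\,ds\Big)^{1/2}.
\end{equation}
In particular $G\in L^2\cap L^\infty$. In the horizontal case we also have $|Zg_i|\lesssim\sqrt K2^{-i}$, and the spectral theorem gives
\begin{equation}\label{squares}
\sum_i\|\nabla g_i\|_2^2+\sum_j\big(2^j\|Hu_j\|_2\big)^2+\sum_j\big(8^j\|H^2u_j\|_2\big)^2\lesssim\|f\|_2^2 .
\end{equation}

In the horizontal case, let $k\ge0$ be the integer with $4^{k-1}<K\le4^k$. In the vertical case, let $k=0$.

\begin{lemma}\label{L:sub}
For $f\in\cB$, $j\in\mathbb Z$ and $0<\tau\le4^{j-k}$,
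\[
|Du_j|\le(P_\tau|Du_j|^2)^{1/2}+e_{j,\tau},\qquad0\le e_{j,\tau}\lesssim\sqrt K .
\]
In the horizontal case, moreover, $\sum_j\sup_\tau\|e_{j,\tau}\|_2^2\lesssim\|f\|_2^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:grad}(ii) we can take $e_{j,\tau}=|Z(u_j-S_\tau u_j)|$ in the vertical case, and
\[
e_{j,\tau}=|\nabla(u_j-S_\tau u_j)|+(K\tau\,\delta_\tau(u_j))^{1/2}
\]
in the horizontal case. Applying \eqref{pieces} to $S_sf\in\cB$, we get
\[
|D(u_j-S_\tau u_j)|\le\int_0^\tau|DHS_su_j|\,ds\lesssim\tau4^{-j}\sqrt K\le\sqrt K .
\]
In the horizontal case $K\tau\le4^j$ and $\delta_\tau(u_j)\le P_\tau|Zu_j|^2\lesssim K4^{-j}$. This proves the pointwise bound.

Next, Proposition \ref{P:L2} gives
\[
\int\delta_\tau(u_j)=\|Zu_j\|_2^2-\|ZS_\tau u_j\|_2^2\le2\|Zu_j\|_2\|Z(u_j-S_\tau u_j)\|_2\lesssim K\tau\|Hu_j\|_2\|H^2u_j\|_2 .
\]
Also $\|\nabla(u_j-S_\tau u_j)\|_2^2\le\tau^2\|Hu_j\|_2\|H^2u_j\|_2$. Hence $\|e_{j,\tau}\|_2^2\lesssim16^j\|Hu_j\|_2\|H^2u_j\|_2$, and \eqref{squares} concludes the proof.
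\end{proof}

Let $Q_s=e^{-s\sqrt{-L}}$ and $\Pi_r=\frac1r\int_0^rQ_s\,ds$. By subordination, $\Pi_r=\int P_{r^2\tau}\,d\gamma(\tau)$, where $\gamma$ is a fixed probability measure with $\int\log_+\tau\,d\gamma<\infty$.

Given $j$ and any $\tau>0$, apply Lemma \ref{L:sub} at the least $j'\ge j$ with $\tau\le4^{j'-k}$. Since $|Dg_i|\lesssim\sqrt K$ for $j\le i<j'$, we obtain
\[
|Du_j|\le(P_\tau G^2)^{1/2}+C\sqrt K\big(1+\log_+(4^{k-j}\tau)\big).
\]
Averaging in $\tau$ and using Jensen's inequality, we arrive at
\begin{equation}\label{poisson}
|Du_j|\le(\Pi_{2^{j-k}}G^2)^{1/2}+C\sqrt K,\qquad f\in\cB .
\end{equation}

\subsubsection{An additive good-$\lambda$ inequality}

\begin{proposition}\label{P:good}
Suppose that $\Lambda\ge\sqrt K$ and $\eta\ge0$ satisfy
\begin{equation}\label{base}
\mu\{G[f]>\Lambda\}\le\eta\|f\|_2^2\qquad\text{for all }f\in\cB .
\end{equation}
Then, with an absolute constant $C_1$, for all $f\in\cB$ and $\lambda\ge0$,
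\[
\mu\{G>\lambda+C_1\Lambda\}\le\Big(\eta+\frac{CK}{\Lambda^2}\Big)\frac1{\Lambda^4}\int(G-\lambda)_+^4 .
\]
\end{proposition}

\begin{proof}
Put $m=\Lambda^{-4}\int(G-\lambda)_+^4$ and $w=\Lambda^{-2}(G-\lambda)^2\one_{\{G>\lambda+\Lambda\}}$. Then $\|w\|_1\le\|w\|_2^2\le m$. Apply Lemma \ref{L:obst} with $B=\sqrt{-L}$ and $\ve=2^{-n}$. We obtain $v\ge0$ such that, with $\Omega=\{v>0\}$,
\begin{equation}\label{energy}
\mu(\Omega)\le m,\qquad\int\Gamma(v)\le\|w-\sigma\|_2^2\le4m .
\end{equation}

\emph{Large scales.} From $w=\sigma+(B+\ve)v$ we get $\int_0^re^{-\ve s}Q_sw\,ds\le r+v$. Hence $\Pi_rw(x)\le2e$ if $v(x)\le r\le2^n$. Since $G\le\lambda+\Lambda+\Lambda\sqrt w$, inequality \eqref{poisson} and Minkowski's inequality give
\[
|Du_j(x)|\le\lambda+C_2\Lambda\qquad\text{whenever }2^{j-k}\ge v(x).
\]
For $j>n$ this is trivial, because $u_j=0$. In particular $G\le\lambda+C_2\Lambda$ outside $\Omega$.

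On $\Omega_l=\{2^{l-1}<v\le2^l\}$ the same bound holds for $j\ge l+k$. For the pieces with $i<l$ we split $f=f\one_\Omega+f\one_{\Omega^c}$. This yields, on $\Omega_l$,
\begin{equation}\label{split}
G\le\lambda+C_2\Lambda+2G[f\one_\Omega]+E_l,\qquad
E_l=\sum_{l\le i<l+k}|Dg_i|+\sum_{i<l}\big|Dg_i[f\one_{\Omega^c}]\big| .
\end{equation}
To estimate $E_l$, fix a Lipschitz function $0\le\chi\le1$, supported in $[\frac14,2]$ and equal to $1$ on $[\frac12,1]$. Put
\[
\chi_l=\chi(2^{-l}v),\qquad m_l=\int\big(\chi_l^2+4^l\Gamma(\chi_l)\big).
\]
By \eqref{energy} and the chain rule, $\sum_lm_l\lesssim m$.

\emph{Intermediate scales.} These occur only in the horizontal case. Testing $Hg_i$ against $\chi_l^2g_i$ and using \eqref{pieces}, we have for $i\ge l$
\[
\int\chi_l^2\Gamma(g_i)\le2\int\chi_l^2|g_iHg_i|+4\int g_i^2\Gamma(\chi_l)\lesssim4^{i-l}m_l .
\]

\emph{Small scales.} Let $p_t$ be the kernel of $P_t$. Since $\chi_l$ vanishes outside $\Omega$,
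\[
\int\chi_l^2P_t\one_{\Omega^c}\le\iint(\chi_l(x)-\chi_l(y))^2p_t(x,y)\,d\mu(x)d\mu(y)\le2t\int\Gamma(\chi_l).
\]
Thus \eqref{pieces} gives $\int\chi_l^2|Dg_i[f\one_{\Omega^c}]|^2\lesssim K4^{i-l}m_l$.

Summing the two geometric series, we obtain
\[
\|E_l\|_{L^2(\Omega_l)}\lesssim(2^k+\sqrt K)\sqrt{m_l}\lesssim\sqrt{Km_l}.
\]
Therefore $\sum_l\mu(\Omega_l\cap\{E_l>\Lambda\})\lesssim Km/\Lambda^2$. Moreover $\mu\{G[f\one_\Omega]>\Lambda\}\le\eta m$, by \eqref{base} and \eqref{energy}. The result follows from \eqref{split}, with $C_1=C_2+3$.
\end{proof}

\begin{corollary}\label{C:exp}
There is an absolute $\eta_0\in(0,1)$ such that, if \eqref{base} holds with $\eta\le\eta_0$ and $\Lambda^2\ge K/\eta_0$, then
\[
\mu\{G>s\Lambda\}\lesssim\eta\,e^{-s}\|f\|_2^2,\qquad f\in\cB,\ s\ge1 .
\]
\end{corollary}

\begin{proof}
Let $\omega(s)=\mu\{G>s\Lambda\}$ and $I=\int_1^\infty e^s\omega(s)\,ds$. This is finite because $G\in L^2\cap L^\infty$. Proposition \ref{P:good} gives
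\[
\omega(s+C_1)\le C\eta_0\int_s^\infty(r-s)^3\omega(r)\,dr .
\]
Multiply by $e^s$ and integrate over $s\ge1$. We get $e^{-C_1}I-e\,\omega(1)\le6C\eta_0I$. For small $\eta_0$ it follows that $I\lesssim\omega(1)\le\eta\|f\|_2^2$. Since $\omega$ is nonincreasing, the corollary follows.
\end{proof}

\subsubsection{Maximal estimates}

It remains to verify \eqref{base} with $\Lambda$ of order $\sqrt K$. We begin with the vertical case.

\begin{lemma}\label{L:vert}
In the vertical case, $\mu\{G>\Lambda\}\lesssim K\Lambda^{-2}\|f\|_2^2$ for all $\Lambda>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:grad}(ii), $|Zu_j|\le(P_\tau|Zu|^2)^{1/2}+|Z(u_j-S_\tau u)|$. We average this over $\tau\in[4^j/2,4^j]$. For such $\tau$,
\[
H(u_j-S_\tau u)=(1-S_\tau)Hu_j-S_\tau H(u-u_j)
\]
is obtained from $f$ by a spectral multiplier bounded by $C\min(4^jz,(4^jz)^{-1})$. By Proposition \ref{P:L2}, it follows that
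\[
|Zu_j|\le(\cA_j|Zu|^2)^{1/2}+e_j,\qquad\sum_j\|e_j\|_2^2\lesssim K\|f\|_2^2 .
\]
We conclude by \eqref{erg}, since $\|Zu\|_2^2\lesssim K\|f\|_2^2$.
\end{proof}

In the horizontal case we need an inequality of Cotlar type.

\begin{lemma}\label{L:cotlar}
In the horizontal case, $\|G\|_4^4\lesssim\|\nabla u\|_4^4+K\|f\|_2^2$ for $f\in\cB$.
\end{lemma}

\begin{proof}
Put $l=j-k$ and average the inequality of Lemma \ref{L:sub} over $\tau\in[4^l/2,4^l]$. Calling $e_j$ the average of $e_{j,\tau}$, we obtain
\begin{equation}\label{three}
|\nabla u_j|\le e_j+\sum_{0\le m<k}(\cA_l\Gamma(g_{l+m}))^{1/2}+(\cA_l\Gamma(u_l))^{1/2}.
\end{equation}
The two bounds of Lemma \ref{L:sub} give $\sum_j\|e_j\|_4^4\lesssim K\|f\|_2^2$.

For the second term, we have $\Gamma(g_i)\le\frac12L(g_i^2)+g_iHg_i$, and $\int_s^tP_\tau L(g_i^2)\,d\tau=P_t(g_i^2)-P_s(g_i^2)$. By \eqref{pieces}, $\cA_l\Gamma(g_{l+m})\lesssim4^m$ pointwise. Hence, by \eqref{squares},
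\[
\sum_l\int(\cA_l\Gamma(g_{l+m}))^2\lesssim4^m\sum_l\|\nabla g_{l+m}\|_2^2\lesssim4^m\|f\|_2^2 .
\]
Taking fourth roots and summing over $m<k$, we see that the supremum over $l$ of the second term in \eqref{three} has $L^4$ norm at most $C(K\|f\|_2^2)^{1/4}$.

For the third term, put $d_l=u-u_l=\sum_{i<l}g_i$, so that $|d_l|\lesssim2^l$ and
\[
\cA_l\Gamma(u_l)\le\cA_l\Gamma(u)+2|\cA_l\Gamma(u_l,d_l)| .
\]
By \eqref{erg}, $\|\sup_l\cA_l\Gamma(u)\|_2^2\lesssim\|\nabla u\|_4^4$. For $\phi\in C_0^\infty(\M)$ we have $\|\nabla\cA_l\phi\|_2\lesssim2^{-l}\|\phi\|_2$, and
\[
\int\phi\,\cA_l\Gamma(u_l,d_l)=-\int d_l\,(Lu_l)\,\cA_l\phi-\int d_l\,\Gamma(u_l,\cA_l\phi).
\]
By duality, $\|\cA_l\Gamma(u_l,d_l)\|_2\lesssim2^l\|Hu_l\|_2+\|2^{-l}d_lG\|_2$.

Now $\varphi(z)=z\int\tilde\zeta(s)e^{-sz}ds$, where the primitive $\tilde\zeta$ of $\zeta$ is supported in $(1,8)$. Consequently
\[
\sum_l4^{-l}d_l^2\lesssim\sum_i|\varphi(4^iH)f|^2\lesssim\int_0^\infty|tHS_tf|^2\frac{dt}t .
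\]
From \eqref{squares}, \eqref{LP} and $\|f\|_4^2\le\|f\|_2$ we deduce
\[
\sum_l\|\cA_l\Gamma(u_l,d_l)\|_2^2\lesssim\|f\|_2^2+\|G\|_4^2\|f\|_2 .
\]
Altogether $\|G\|_4^4\lesssim\|\nabla u\|_4^4+K\|f\|_2^2+\|G\|_4^2\|f\|_2$. Since $\|G\|_4$ is finite, the last term can be absorbed.
\end{proof}

\begin{lemma}\label{L:hor}
In the horizontal case, $\|G\|_4^4\lesssim K\|f\|_2^2$ for $f\in\cB$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the least constant such that $\|G[f]\|_4^4\le\mathcal N\|f\|_2^2$ on $\cB$. It is finite, since $\|G\|_\infty\lesssim n\sqrt K$ and $\|G\|_2\lesssim n\|f\|_2$. Define $\Lambda$ by $\Lambda^4=K^2/\eta_0^2+\mathcal N/\eta_0$. Then \eqref{base} holds with $\eta=\mathcal N\Lambda^{-4}\le\eta_0$, and Corollary \ref{C:exp} gives, for $s\ge1$,
\[
\|\nabla u\|_4^4\le s^2\Lambda^2\|\nabla u\|_2^2+\int_{\{G>s\Lambda\}}G^4\lesssim(s^2\Lambda^2+e^{-s/2}\mathcal N)\|f\|_2^2 .
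\]
By Lemma \ref{L:cotlar}, $\mathcal N\le C(K+s^2\Lambda^2+e^{-s/2}\mathcal N)$. Taking for $s$ a large absolute constant, we find $\mathcal N\lesssim K+\sqrt{\mathcal N}$. Since $K\ge1$, this means $\mathcal N\lesssim K$.
\end{proof}

\subsubsection{The completion of the proofs}

\begin{proof}[Proof of Theorem \ref{T:end}]
Let $\theta=1/K$ in the horizontal case and $\theta=1$ in the vertical case. Let $\Lambda=C_3\sqrt K$, with $C_3$ a large absolute constant. By Lemmas \ref{L:vert} and \ref{L:hor}, \eqref{base} holds with $\eta=\eta_0\theta$. We apply Corollary \ref{C:exp}, use $|Du|\le G$, and let $n\to\infty$. This proves \eqref{tails} for $s\ge C_3$. For $1\le s\le C_3$ it follows from $\|Tf\|_2^2\lesssim K\theta\|f\|_2^2$. The weak type bound was proved in Section \ref{SS:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Only the range $p>2$ remains. Put $\tilde T=T/\sqrt K$, and let $E$ be a set of measure $t\in(0,\infty)$. If $|f|\le\one_F$ with $\mu(F)<\infty$, then the $L^2$ bound and \eqref{tails} give
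\[
\frac1t\int_E|\tilde Tf|\lesssim\min\Big(\sqrt{\frac{\theta\mu(F)}t},\,1+\log_+\frac{\theta\mu(F)}t\Big)\lesssim\log\Big(1+\sqrt{\frac{\theta\mu(F)}t}\Big).
\]
Write a simple function $f\in L^2$ as $f=\int_0^\infty\operatorname{sign}(f)\one_{\{|f|>s\}}\,ds$. In terms of decreasing rearrangements, we obtain
\[
|\tilde Tf|^*(t)\lesssim\int_0^\infty\log\Big(1+\sqrt{\frac{\theta\mu\{|f|>s\}}t}\Big)ds=\int_0^\infty f^*\Big(\frac{ty^2}\theta\Big)\frac{dy}{1+y}.
\]
For $p\ge4$, Minkowski's inequality then yields
\[
\|\tilde Tf\|_p\lesssim\theta^{1/p}\|f\|_p\int_0^\infty\frac{y^{-2/p}}{1+y}\,dy\lesssim p\,\theta^{1/p}\|f\|_p .
\]
For $2\le p\le4$ the same bound follows from the Riesz--Thorin theorem, since $\|\tilde T\|_{2\to2}\lesssim\theta^{1/2}$. A density argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:equiv}]
If $a>0$, then $\sqrt aH^{-1/2}$ is an average of the $P_t$, hence a contraction on every $L^q$. The right-hand inequality follows from this and Theorem \ref{T:main}. The left-hand one follows from
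\[
\langle H^{1/2}u,f\rangle=\langle\nabla u,\cR f\rangle+a\langle u,H^{-1/2}f\rangle,\qquad f\in L^2\cap L^{p'},
\]
where the last term is omitted if $a=0$.
\end{proof}

\section{Optimality of the constants}

In this section we prove Theorem \ref{T:sharp}. As before we may take $\rho_2=1$. The real line, with $\Gamma^Z=0$, satisfies all the hypotheses, and there $\|\cR\|_{p\to p}=\cot(\pi/2p^*)$ by \cite{P}. This proves (i) when $p\le2$ or when $\kappa$ is bounded by an absolute constant.

\subsection{A family of operators}

Let $N\ge1$ and $\ell_i=2^{-i}$. On $\M=\R^3\times(\mathbb S^2)^N$, with Lebesgue measure times the uniform probability measures of the spheres, consider
\[
L=\Delta_x+\sum_{i=1}^NV_i(x)\Delta_i .
\]
Here $\Delta_i$ is the Laplacian of the $i$-th unit sphere, and $V_i\ge\ell_i^{-2}$ is smooth and bounded. Let $\nabla_i$ be the gradient of that sphere, and $q_i=|\nabla_if|^2$. Then $\Gamma(f)=|\nabla_xf|^2+\sum V_iq_i$.

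In our examples $\Gamma^Z$ will be a sum of squares of infinitesimal rotations of $(\mathbb S^2)^N$. These vector fields commute with $L$, so (H.2) holds. Cut-off functions of $x$ give (H.1).

Bochner's formula on $\mathbb S^2$ gives
\[
B_i:=\tfrac12Lq_i-\langle\nabla_if,\nabla_iLf\rangle=|\nabla_x\nabla_if|^2+\sum_jV_j|\nabla_j\nabla_if|^2+V_iq_i .
\]
A direct computation shows that $\Gamma_2(f)=\sum_{m=1}^3\Gamma(\partial_{x_m}f)+\sum_iV_iB_i+\sum_i\mathcal E_i$, where
\[
\mathcal E_i=\nabla V_i\cdot\nabla_xq_i+\tfrac12q_i\Delta V_i-(\nabla V_i\cdot\nabla_xf)\Delta_if .
\]
The first two sums dominate $|\nabla_x^2f|^2+\sum V_i^2|\nabla_i^2f|^2$. Therefore
\begin{equation}\label{G2}
\Gamma_2(f)\ge\frac{(Lf)^2}d+\sum_i\mathcal E_i,\qquad d=2N+3 .
\end{equation}
Observe that CD$(0,1,\kappa,d)$ follows if $\Gamma_2^Z\ge0$ and
\begin{equation}\label{CDroot}
\Gamma^Z(f)-\sum_i\mathcal E_i\le2\sqrt{\kappa\,\Gamma(f)\,\Gamma_2^Z(f)} .
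\end{equation}

We use the same test function in both examples. Fix a nonzero $b\in C_0^\infty(\{3<|x|<4\})$ with $0\le b\le1$. Let $Y$ be a coordinate function on $\mathbb S^2$, so that $\Delta_{\mathbb S^2}Y=-2Y$. Set
\[
f_0(x,\vartheta_1,\dots,\vartheta_N)=\sum_{i=1}^Nb(x/\ell_i)Y(\vartheta_i).
\]
The summands have disjoint supports, so $\|f_0\|_p\le C$. On functions of the form $h(x)Y(\vartheta_i)$, the operator $-L$ acts as the Schr\"odinger operator $-\Delta_x+2V_i$.

\subsection{The horizontal transform}

We build $V_i$ from many small bumps whose total capacity is bounded. This is the critical regime familiar from perforated domains, see \cite{RT}.

Let $e_1=(1,0,0)$. Put $\phi(y)=\exp(-1/(\frac1{16}-|y-e_1|^2))$ on the ball $B(e_1,\frac14)$, and $\phi=0$ elsewhere. Then $|\nabla\phi|^2\le C\phi$ and $\Delta\phi\ge-C\phi$. For $\ve>0$ smaller than an absolute constant, let
\[
r_i=\ve\ell_i,\qquad X=\ve^{1/3}\mathbb Z^3\cap\overline B(0,\ell_N),\qquad\#X\ge c\,\ell_N^3/\ve,
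\]
and define
\[
V_i(x)=\ell_i^{-2}+r_i^{-2}\sum_{\xi\in X}\phi\Big(\frac{x-\xi}{r_i}\Big),\qquad\Gamma^Z(f)=\sum_i(r_i\ell_i)^{-2}q_i .
\]
The bump with indices $(i,\xi)$ is supported in $\{\frac34r_i\le|x-\xi|\le\frac54r_i\}$. Hence all the bumps have disjoint supports.

\begin{lemma}\label{L:CDex}
This operator satisfies \emph{CD}$(0,1,C\ve^{-2},2N+3)$.
\end{lemma}

\begin{proof}
We have $\Gamma_2^Z=\sum(r_i\ell_i)^{-2}B_i$. At each point at most one $\mathcal E_i$ is nonzero. Moreover $|\nabla V_i|\le Cr_i^{-2}\sqrt{V_i}$ and $\Delta V_i\ge-Cr_i^{-2}V_i$. We also have
\[
|\nabla_xq_i|\le2\sqrt{q_iB_i},\qquad V_iq_i\le\min(\Gamma,B_i),\qquad V_i(\Delta_if)^2\le2B_i .
\]
It follows that
\[
-\mathcal E_i\le Cr_i^{-2}\sqrt{\Gamma B_i}\le C\ve^{-1}\sqrt{\Gamma\,\Gamma_2^Z}.
\]
Finally, since $(r_i\ell_i)^{-1}\le\ve^{-1}V_i$, the Cauchy--Schwarz inequality gives
\[
\Gamma^Z\le\ve^{-1}\sum_i(r_i\ell_i)^{-1}V_iq_i\le\ve^{-1}\sqrt{\Gamma\,\Gamma_2^Z}.
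\]
This proves \eqref{CDroot} with $\kappa=C\ve^{-2}$.
\end{proof}

In the variable $y=x/\ell_i$, the operator $-\Delta_x+2V_i$ becomes $\ell_i^{-2}\mathcal H$, where
\[
\mathcal H=2-\Delta+2W,\qquad W(y)=\ve^{-2}\sum_{\xi\in X'}\phi\Big(\frac{y-\xi}\ve\Big).
\]
Here $X'=X/\ell_i$ is an $\ve^{1/3}$-separated subset of the closed unit ball, and $W$ is supported in $B(0,2)$.

\begin{lemma}\label{L:blow}
Let $v=\mathcal H^{-1/2}b$. If $\xi\in X'$ and $|y-\xi|\le\ve/4$, then $\partial_1v(y)\le-c/\ve$.
\end{lemma}

\begin{proof}
Each bump of $W$ has integral $\ve\int\phi$. The balls $B(\xi',\frac12\ve^{1/3})$, $\xi'\in X'$, are disjoint. Comparing the sum with an integral, we get for every $y\in\R^3$
\begin{equation}\label{far}
\ve\sum_{|y-\xi'|\ge\frac12\ve^{1/3}}|y-\xi'|^{-m}\le C,\qquad m=1,2 .
\end{equation}
At most one center is missing from this sum, and its bump has a bounded Newtonian potential. Hence $\int W(z)|y-z|^{-1}dz\le C$ for all $y$. For the Brownian motion $\omega_t$ generated by $\Delta$, this says that $\mathbb E_y\int_0^\infty W(\omega_s)\,ds\le C$.

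If $|y|\le2$ and $1\le t\le2$, then $\mathbb E_yb(\omega_t)\ge c$. By Markov's inequality and the Feynman--Kac formula,
\[
e^{-t\mathcal H}b(y)=e^{-2t}\,\mathbb E_y\Big[e^{-2\int_0^tW(\omega_s)ds}\,b(\omega_t)\Big]\ge c .
\]
Since $\mathcal H^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-t\mathcal H}t^{-1/2}dt$, we conclude that $v\ge c$ on $B(0,2)$. The same formula shows that $\mathcal H^{-1/2}$ is a positive contraction on $L^\infty$. As $Wb=0$, both $v$ and $\mathcal Hv=\mathcal H^{-1/2}(2-\Delta)b$ are bounded by an absolute constant.

Let $\mathcal G(y)=e^{-\sqrt2|y|}/(4\pi|y|)$ be the Green function of $2-\Delta$. Then
\[
\partial_1v=\partial_1\mathcal G*\mathcal Hv-2\,\partial_1\mathcal G*(Wv).
\]
The first term is bounded, because $\nabla\mathcal G\in L^1$. Let $|y-\xi|\le\ve/4$. By \eqref{far}, the bumps with centers $\xi'\ne\xi$ make a bounded contribution to the second term. If $z$ lies in the support of the bump with center $\xi$, then $z_1-y_1\ge\ve/2$ and $|z-y|\le3\ve/2$, so $\partial_1\mathcal G(y-z)\ge c\ve^{-2}$. Hence $\partial_1v(y)\le C-c/\ve$, which proves the lemma for small $\ve$.
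\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i)]
Let $v_i$ be the function of Lemma \ref{L:blow} for the index $i$. Then
\[
\partial_{x_1}(-L)^{-1/2}f_0=\sum_{i=1}^N(\partial_1v_i)(x/\ell_i)\,Y(\vartheta_i).
\]
Consider the set where $\operatorname{dist}(x,X)\le r_N/4$ and $Y(\vartheta_i)\ge\frac12$ for all $i$. On this set every summand is at most $-c/\ve$. Its measure is at least
\[
c\,\#X\,r_N^3\,4^{-N}\ge c\,\ve^22^{-8N}.
\]
Therefore
\[
\|\cR\|_{p\to p}\ge c\,N2^{-8N/p}\,\ve^{-1+2/p}.
\]
Given a large $\kappa$, choose $\ve$ so that $\kappa=C\ve^{-2}$, with $C$ as in Lemma \ref{L:CDex}. The choice $N=\lceil p\rceil$ gives $\|\cR\|_{p\to p}\ge c\,pK^{1/2-1/p}$.
\end{proof}

The choice $N=1$ gives the lower bound $cK^{1/2-1/p}$ with $d=5$.

\subsection{The vertical transform}

\begin{proof}[Proof of Theorem \ref{T:sharp}(ii)]
Take $V_i=\ell_i^{-2}$, so that all the $\mathcal E_i$ vanish. Let $\Theta_i$ be the unit infinitesimal rotation of the $i$-th sphere that maps $Y$ to a second coordinate function $Y'$. For $\sigma>0$ put
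\[
\Theta=\sum_i\ell_i^{-2}\Theta_i,\qquad\Gamma^Z(f)=\sigma^2\Big((\Theta f)^2+\sum_i\ell_i^{-4}q_i\Big).
\]
With $a_i=\ell_i^{-2}\sqrt{q_i}$ we have
\[
\Gamma^Z\le2\sigma^2\Big(\sum a_i\Big)^2,\qquad\Gamma\ge\sum4^{-i}a_i^2,\qquad\Gamma_2^Z\ge\sigma^2\sum4^ia_i^2 .
\]
For every integer $m$, splitting the sum at $m$ gives
\[
\sum a_i\lesssim2^m\Big(\sum4^{-i}a_i^2\Big)^{1/2}+2^{-m}\Big(\sum4^ia_i^2\Big)^{1/2}.
\]
Optimizing in $m$, we obtain $\Gamma^Z\le C\sigma\sqrt{\Gamma\,\Gamma_2^Z}$. So \eqref{CDroot} holds with $\sigma=c\sqrt\kappa$.

Let $U=\Theta(-L)^{-1}$, so that $|\cR^Zf|\ge\sigma|Uf|$. The function $v=(2-\Delta)^{-1}b$ satisfies $v\ge c$ on the unit ball, and
\[
Uf_0=\sum_{i=1}^Nv(x/\ell_i)\,Y'(\vartheta_i).
\]
This is at least $cN$ on the set where $|x|\le\ell_N$ and $Y'(\vartheta_i)\ge\frac12$ for all $i$. That set has measure at least $2^{-5N}$. With $N=\lceil p^*\rceil$ we get $\|U\|_{p^*\to p^*}\ge cp^*$.

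Since $\Theta$ generates a measure-preserving flow that commutes with $L$, the operator $U$ is skew-adjoint. Its norms on $L^p$ and $L^{p'}$ are therefore equal. Thus $\|\cR^Z\|_{p\to p}\ge c\,p^*\sqrt\kappa$, and $\kappa\ge K/3$ when $\kappa\ge1$.
\end{proof}

\end{document}
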